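\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath,amsfonts}
\def\R{\mathbb R}
\def\H{\mathcal H}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\Sn{\mathcal S_\nu}
\def\tr{\mathrm{tr}\,}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\prfe}{\hspace*{\fill} $\Box$

\smallskip \noindent}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Uniqueness and stability of multi-state boson stars---a quantum
version of Antonov's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We study spherically symmetric steady states of the gravitational
Schr\"odinger-Poisson system in which arbitrarily many levels are occupied.
Suppose that in each angular momentum sector the occupation numbers do not
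increase with the number of radial nodes. For every such family of finite
total mass we prove that there is exactly one steady state, and that it is
non-linearly stable against spherically symmetric perturbations. This covers
the two-state boson stars whose excited level carries at most as much mass
as the ground level, for which stability had been observed numerically.
The proof rests on a coercivity estimate for the energy on dynamically
accessible states. The estimate is global, its constant is optimal, and its
quadratic part corresponds to Antonov's bound in stellar dynamics.
The condition on the occupation numbers is also necessary for a steady
state to be a local energy minimizer among the accessible states.
\end{abstract}

\section{Introduction}

This paper deals with the stability of self-gravitating quantum matter
which occupies many energy levels at once. The matter is described by
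finitely or countably many wave functions $\psi_j=\psi_j(t,x)$, $x\in\R^3$,
moving in their common Newtonian potential:
\begin{equation}\label{schr}
i\partial_t\psi_j=-\Delta\psi_j+U\psi_j,
\end{equation}
\begin{equation}\label{poisson}
\Delta U=4\pi\rho,\qquad \lim_{|x|\to\infty}U(t,x)=0,\qquad
\rho=\sum_j|\psi_j|^2 .
\end{equation}
This gravitational Schr\"odinger-Poisson system is a mean-field model for
non-relativistic boson and fermion stars \cite{RB} and for halos of
ultralight dark matter \cite{MU,YLH}. It can be written as a closed equation
for the density matrix $\Gamma=\sum_j\proj{\psi_j}$, which does not see
the phases of the $\psi_j$ or a constant unitary mixing among them.

In a spherically symmetric steady state the matter occupies eigenfunctions
of $-\Delta+U$. These levels are labeled by the angular momentum $\ell\geq0$
and by an integer $n\geq1$, where $n-1$ is the number of radial nodes.
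We write $\nu_{n\ell}$ for the mass in the level $(n,\ell)$.
If only the level $(1,0)$ is occupied, the steady state is unique
\cite{Lieb}, non-degenerate \cite{Len}, and stable \cite{CL}. If only one
radially excited level is occupied, it is unstable according to the
computations in \cite{HMT}. Steady states with several occupied levels are
known as multi-state boson stars. They were proposed as galactic halos
because of their flatter rotation curves \cite{MU}, see also \cite{Alc},
and the same equations describe the multi-frequency Proca stars of
\cite{DDMR}. Simulations indicate that a well populated ground level
stabilizes an excited one. In general relativity, two-state stars were found
in \cite{BBAP} to be stable against radial perturbations when
$\nu_{20}<\nu_{10}$, and nearly the same threshold was reported in \cite{UB}
for the system (\ref{schr}), (\ref{poisson}). To our knowledge this
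observation has not been proven, nor was it known whether the occupation
numbers determine a multi-state star.

The rigorous results on stars with several levels which we are aware of are
variational. Aki, Dolbeault, and Sparber \cite{ADS} minimize a free energy
and obtain stability for the set of minimizers. Closest to our work,
Ch\'avez Nambo and Sarbach \cite{CS} recently constructed $\ell$- and
multi-$\ell$-boson stars as constrained energy minimizers and proved their
orbital stability against radial perturbations; in our notation this is the
nodeless case $\nu_{n\ell}=0$ for $n\geq2$. By itself, the variational method
does not tell whether a given steady state is a minimizer, or whether the
minimizer is unique. For repulsive forces such questions are settled by
convexity \cite{MRW}, but in the gravitational case the potential energy
has the wrong sign.

Much more is known for the classical counterpart of
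(\ref{schr}), (\ref{poisson}), the Vlasov-Poisson system. There a steady
state is stable against spherically symmetric perturbations if its
distribution function decreases with the particle energy $E$. This goes back
to \cite{Ant,DFB}, and non-linear results are found in
\cite{GuRe,LMR1,LMR2}. The reason is Antonov's bound: the second variation of
the energy is coercive on those perturbations which respect all the Casimir
constraints. Our starting point is the work \cite{HR} of Had\v zi\'c and
Rein, who extended this bound to the Einstein-Vlasov system. As in
\cite{KS,GuRe}, they divide the generating function of the perturbation by
$x\cdot v$, the generator of dilations. This works because in the
Newtonian limit
\begin{equation}\label{virialbracket}
\{E,\{E,x\cdot v\}\}=-\frac{(r^3U')'}{r^3}\;x\cdot v ,
\end{equation}
and because the field equation makes $(r^3U')'$ positive.

We carry this idea over to the quantum system, under the sole assumption that
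\begin{equation}\label{mono}
\nu_{1\ell}\geq\nu_{2\ell}\geq\nu_{3\ell}\geq\cdots\quad
\mbox{for every }\ell\geq0 .
\end{equation}
For any such family with total mass $0<M<\infty$ there is exactly one steady
state, cf.\ Theorem~\ref{th:unique}, and it is non-linearly stable,
cf.\ Theorem~\ref{th:main}. No smallness is required, and infinitely many
levels may be occupied. Both results come from
Theorem~\ref{th:coercivity}: the energy of \emph{any} spherically symmetric
state with the same Casimirs exceeds that of the steady state by at least
\[
\frac12\int_0^M y\,R_0(y)\left(\frac1{R(y)}-\frac1{R_0(y)}\right)^2dy ,
\]
where $R(y)$ and $R_0(y)$ are the radii which enclose the mass $y$ in the
two states.

In quantum mechanics there are no particle orbits along which one could
divide by $x\cdot v$. We use the dilations themselves instead of their
generator. The sign in (\ref{virialbracket}) says that the dilated force
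fields of the steady state form an ordered family, and we use this family
like a field of extremals in the calculus of variations. This requires a
comparison principle: a stronger inward force puts more mass into every
ball. In spite of the oscillations of the excited levels, (\ref{mono})
implies such a principle. We obtain it from the FKG inequality, applied to
fermions on a half line.

The material is arranged as follows. Section~\ref{sect_sp} introduces the
radial form of the system, its conserved quantities, and its steady states.
In Section~\ref{sect_dynac} we discuss the dynamically accessible states and
see that (\ref{mono}) is necessary for a steady state to minimize the energy
among them. The coercivity estimate is proven in Section~\ref{sect_coerc}.
Existence and uniqueness follow in Section~\ref{sect_ss}, and stability in
Section~\ref{sect_stab}.

Two limitations should be kept in mind. All our perturbations are
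spherically symmetric, in the sense that $\Gamma$ commutes with rotations.
Some restriction of this kind is to be expected, since according to the
computations in \cite{CRDS} there are $\ell$-boson stars which have
non-spherical growing modes. Secondly, if (\ref{mono}) fails we show only
that the steady state is not a local energy minimizer, and we do not claim
that it is dynamically unstable.

Several of our tools have a history of their own. Rearranging a state with
respect to the energy in a trial field is the method of \cite{LMR1,LMR2}.
The reduction of one-dimensional fermions to an ordered sector is used in
\cite{LM}, the FKG inequality is applied to discretized path integrals in
\cite{GRS}, and monotonicity of non-intersecting paths is familiar in
probability theory, cf.\ \cite{CH}. Fields of extremals for non-local
energies appear in \cite{CEF}. The compactness argument which leads to
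stability follows the scheme of \cite{CL}.

\section{The spherically symmetric Schr\"odinger-Poisson system and its
conserved quantities}\label{sect_sp}

Let $\mathfrak h=L^2(]0,\infty[)$. Expanding a wave function into terms
$r^{-1}u(r)Y(x/r)$, where $r=|x|$ and $Y$ is a spherical harmonic of degree
$\ell$, we identify $L^2(\R^3)$ with
$\bigoplus_{\ell\geq0}\mathfrak h\otimes\mathbb C^{2\ell+1}$.
On the $\ell$-th summand $-\Delta$ acts as
\[
K_\ell=-\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{r^2}
\]
with form domain $H^1_0(]0,\infty[)$. A density matrix commutes with
rotations iff it has the form
$\Gamma=\bigoplus_\ell\gamma_\ell\otimes(2\ell+1)^{-1}\mathrm{id}$.
By a \emph{state} we mean a sequence $\gamma=(\gamma_\ell)_{\ell\geq0}$ of
non-negative operators on $\mathfrak h$ for which the energy norm
\[
\|\gamma\|:=\sum_\ell
\left\|(1+K_\ell)^{1/2}\gamma_\ell(1+K_\ell)^{1/2}\right\|_1
\]
is finite. For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the trace
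norm and the Hilbert-Schmidt norm. The mass, the kinetic energy, and the
mass function of a state are
\[
M(\gamma)=\sum_\ell\tr\gamma_\ell,\quad
T(\gamma)=\sum_\ell\tr(K_\ell\gamma_\ell),\quad
m_\gamma(r)=\sum_\ell\tr(\mathbf 1_{]0,r[}\gamma_\ell),
\]
where traces involving unbounded operators are taken in the sense of forms.
Thus $\|\gamma\|=M(\gamma)+T(\gamma)$, the function $m_\gamma$ is absolutely
continuous and non-decreasing, and the induced potential satisfies
$U_\gamma'=m_\gamma/r^2$. Hardy's inequality gives
$\mathbf 1_{]0,r[}\leq4r^2K_\ell$, so that
\begin{equation}\label{hardy}
m_\gamma(r)\leq\min\{M(\gamma),4r^2T(\gamma)\},\qquad
\int_0^\infty\frac{m_\gamma}{r^2}\,dr\leq4\sqrt{M(\gamma)T(\gamma)},
\end{equation}
and $|m_\gamma(r)-m_{\tilde\gamma}(r)|\leq
\min\{1,4r^2\}\|\gamma-\tilde\gamma\|$. We abbreviate
\[
\|m\|_*^2:=\int_0^\infty\frac{m(r)^2}{r^2}\,dr ;
\]
note that $4\pi\|m_\gamma-m_{\tilde\gamma}\|_*^2
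=\int|\nabla U_\gamma-\nabla U_{\tilde\gamma}|^2dx$. The energy
\[
\H(\gamma)=T(\gamma)-\frac12\|m_\gamma\|_*^2
\]
is Lipschitz continuous on bounded sets of states, and
\begin{equation}\label{lower}
\H(\gamma)\geq T(\gamma)-2M(\gamma)^{3/2}T(\gamma)^{1/2}.
\end{equation}

Concerning the initial value problem we need only the following standard
facts, cf.\ \cite{Ca,IZL}. Data with $\sum_j\|\psi_j\|_{H^1}^2<\infty$ launch
a unique global solution of (\ref{schr}), (\ref{poisson}) which is continuous
in this norm and conserves the energy. Moreover,
$\Gamma(t)=S(t)\Gamma(0)S(t)^*$, where $S(t)$ is the unitary propagator of
$-\Delta+U(t)$. If $\Gamma(0)$ commutes with rotations, then so do
$\Gamma(t)$ and $S(t)$. Hence every state $\mathring\gamma$ launches a global
solution $t\mapsto\gamma(t)$ such that $\gamma_\ell(t)$ is unitarily
equivalent to $\mathring\gamma_\ell$. Let
\[
\lambda_{1\ell}(\gamma)\geq\lambda_{2\ell}(\gamma)\geq\cdots\geq0
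\]
be the non-zero eigenvalues of $\gamma_\ell$, repeated according to
multiplicity and continued by zeros if there are only finitely many. These
numbers are conserved. They play the role of the Casimir functionals.

To describe the steady states we first consider a prescribed inward force.
Let $\F$ be the set of non-negative functions $F\in L^1(]0,\infty[)$ such
that $F(r)\geq c/r^2$ for some $c>0$ and all large $r$. By (\ref{hardy}),
$m_\gamma/r^2\in\F$ for every state $\gamma\neq0$. For $F\in\F$ the potential
\[
U_F(r):=-\int_r^\infty F(s)\,ds
\]
is bounded, vanishes at infinity, and has an attractive Coulomb tail.
Therefore $K_\ell+U_F$ has essential spectrum $[0,\infty[$ and infinitely many
negative eigenvalues
\[
E_{1\ell}<E_{2\ell}<\cdots\to0,
\]
all of them simple. The real, normalized eigenfunction $u_{n\ell}$ has $n-1$
zeros in $]0,\infty[$. By Fubini's theorem,
\begin{equation}\label{trace}
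\sum_\ell\tr\bigl((K_\ell+U_F)\gamma_\ell\bigr)
=T(\gamma)-\int_0^\infty F\,m_\gamma\,dr .
\end{equation}
Now we fix \emph{occupation numbers} $\nu=(\nu_{n\ell})_{n\geq1,\ell\geq0}$
with
\[
\nu_{n\ell}\geq0,\qquad 0<M:=\sum_{n,\ell}\nu_{n\ell}<\infty,
\]
and define
\[
\gamma[F]_\ell:=\sum_n\nu_{n\ell}\proj{u_{n\ell}},\qquad
m[F]:=m_{\gamma[F]},\qquad
\E(F):=\sum_{n,\ell}\nu_{n\ell}E_{n\ell}.
\]
Since $\langle u_{n\ell},K_\ell u_{n\ell}\rangle\leq\|F\|_{L^1}$,
$\gamma[F]$ is a state, and
\begin{equation}\label{edef}
\E(F)=T(\gamma[F])-\int_0^\infty F\,m[F]\,dr .
\end{equation}
A state $\gamma^0$ with mass function $m_0$ is a \emph{steady state with
occupation numbers $\nu$} iff
\[
\gamma^0=\gamma[F_0],\quad\mbox{where}\quad F_0:=m_0/r^2 .
\]

Every non-zero time-independent solution $\gamma$ is of this form for some
$\nu$. Indeed, the eigenspaces of $\gamma_\ell$ which belong to non-zero
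eigenvalues are finite dimensional and invariant under the group generated by
$K_\ell+U_\gamma$, so they are spanned by eigenfunctions $u$ of this operator.
Since $U_\gamma$ and $rU_\gamma'$ are bounded, the virial theorem
\cite[Sect.~XIII.13]{RS} applies:
\begin{equation}\label{virial}
2\langle u,K_\ell u\rangle=\langle u,rU_\gamma'\,u\rangle .
\end{equation}
As $rU_\gamma'\leq-U_\gamma$, the eigenvalue is at most
$\frac12\langle u,U_\gamma u\rangle<0$.

\section{Dynamically accessible states}\label{sect_dynac}

A state $\gamma$ is called \emph{dynamically accessible} from a steady state
$\gamma^0$ iff $\lambda_{n\ell}(\gamma)=\lambda_{n\ell}(\gamma^0)$ for all
$n$ and $\ell$. To compare the two energies we expand a square. If $m$ is
bounded and $F=m/r^2$ is integrable, then
\begin{equation}\label{square}
\H(\gamma)+\frac12\|m_\gamma-m\|_*^2
=T(\gamma)-\int_0^\infty F\,m_\gamma\,dr+\frac12\|m\|_*^2 .
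\end{equation}
For $m=m_0$ this and (\ref{edef}) yield
\begin{equation}\label{expand}
\H(\gamma)-\H(\gamma^0)=d(\gamma)-\frac12\|m_\gamma-m_0\|_*^2,
\end{equation}
where
\begin{equation}\label{ddef}
d(\gamma):=T(\gamma)-\int_0^\infty F_0\,m_\gamma\,dr-\E(F_0).
\end{equation}
The origin of the condition (\ref{mono}) is now easy to see.

\begin{proposition}\label{necessary}
Let $\gamma^0$ be a steady state with $\nu_{n+1,\ell}>\nu_{n\ell}$ for some
$n$ and $\ell$. Then every neighborhood of $\gamma^0$ contains dynamically
accessible states of smaller energy.
\end{proposition}
{\bf Proof.}
Rotate the pair $u_{n\ell},u_{n+1,\ell}$ by a small angle $\theta\neq0$ in the
plane which it spans. By (\ref{trace}) the resulting state satisfies
\[
d(\gamma)=\sin^2\theta\,(\nu_{n\ell}-\nu_{n+1,\ell})
(E_{n+1,\ell}-E_{n\ell})<0,
\]
and (\ref{expand}) gives the assertion.
\prfe

\noindent
{\bf Assumption on $\nu$.} For the rest of the paper the occupation numbers
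satisfy (\ref{mono}).

\smallskip

Then $\lambda_{n\ell}(\gamma[F])=\nu_{n\ell}$ for every $F\in\F$. It is
convenient to work with the set
\[
\Sn:=\{\gamma\ \mbox{a state}\mid\lambda_{n\ell}(\gamma)\leq\nu_{n\ell}
\ \mbox{for all }n,\ell\},
\]
which contains the dynamically accessible states and is invariant under the
flow. If $P_{n\ell}$ denotes the orthogonal projection onto the span of
$u_{1\ell},\ldots,u_{n\ell}$, then
\begin{equation}\label{layers}
\gamma[F]_\ell=\sum_n(\nu_{n\ell}-\nu_{n+1,\ell})\,P_{n\ell},
\end{equation}
and all the coefficients in this sum are non-negative. In a prescribed field,
$\gamma[F]$ is the state of least energy in $\Sn$:

\begin{lemma}\label{bathtub}
Let $F\in\F$, $\gamma\in\Sn$, and
$\delta_{n\ell}:=\sum_{i\leq n}\nu_{i\ell}-\tr(P_{n\ell}\gamma_\ell)$. Then
$\delta_{n\ell}\geq0$, and
\begin{align}
T(\gamma)-\int_0^\infty F\,m_\gamma\,dr-\E(F)
&\geq\sum_{n,\ell}(E_{n+1,\ell}-E_{n\ell})\,\delta_{n\ell}\geq0,
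\label{bath1}\\
\|\gamma_\ell-\gamma[F]_\ell\|_2^2
&\leq2\sum_n(\nu_{n\ell}-\nu_{n+1,\ell})\,\delta_{n\ell}.\label{bath2}
\end{align}
\end{lemma}
{\bf Proof.}
Since $P_{n\ell}$ has rank $n$, Ky Fan's maximum principle gives
$\tr(P_{n\ell}\gamma_\ell)\leq\sum_{i\leq n}\lambda_{i\ell}(\gamma)$, and hence
$\delta_{n\ell}\geq0$. Because $E_{n\ell}\to0$,
\[
K_\ell+U_F\geq\sum_nE_{n\ell}\proj{u_{n\ell}}
=-\sum_n(E_{n+1,\ell}-E_{n\ell})P_{n\ell},
\]
and in the same way
\[
\sum_n\nu_{n\ell}E_{n\ell}
=-\sum_n(E_{n+1,\ell}-E_{n\ell})\sum_{i\leq n}\nu_{i\ell}.
\]
Together with (\ref{trace}) this proves (\ref{bath1}). Next,
$\tr\gamma_\ell^2\leq\tr\gamma[F]_\ell^2$ implies
\[
\|\gamma_\ell-\gamma[F]_\ell\|_2^2
\leq2\,\tr\bigl(\gamma[F]_\ell\,(\gamma[F]_\ell-\gamma_\ell)\bigr),
\]
which by (\ref{layers}) is (\ref{bath2}).
\prfe

\noindent
{\bf Remark.} In particular $d\geq0$ on $\Sn$. The two terms on the right
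hand side of (\ref{expand}) therefore compete, just like the two terms of the
second variation in \cite{HR}, and there is no small parameter which would
favor one of them.

\section{The coercivity estimate}\label{sect_coerc}

Throughout this section $\gamma^0$ is any steady state with occupation
numbers $\nu$; that one exists is shown in Section~\ref{sect_ss}.
For $\gamma\in\Sn$ and $0<y<M$ we define the radius which encloses the mass
$y$ by
\[
R_\gamma(y):=\inf\{r>0\mid m_\gamma(r)>y\}\in\;]0,\infty],
\]
where $\inf\emptyset=\infty$ and $1/\infty=0$. Then $m_\gamma(r)>y$ iff
$r>R_\gamma(y)$. Since $m_\gamma\leq M$, Fubini's theorem shows that
\begin{equation}\label{epot}
\frac12\|m_\gamma\|_*^2=\int_0^M\frac{y}{R_\gamma(y)}\,dy .
\end{equation}
By (\ref{mono}) some nodeless level is occupied. Hence $m_0'>0$ a.e., the map
$m_0:\,]0,\infty[\,\to\,]0,M[$ is a homeomorphism, and $R_0:=R_{\gamma^0}$ is
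its inverse.

\begin{theorem}\label{th:coercivity}
For every $\gamma\in\Sn$,
\begin{equation}\label{coerc}
\H(\gamma)-\H(\gamma^0)\geq\frac12\int_0^M y\,R_0(y)
\left(\frac1{R_\gamma(y)}-\frac1{R_0(y)}\right)^2dy .
\end{equation}
\end{theorem}

The proof needs two lemmas. The first one is the comparison principle
announced in the introduction.

\begin{lemma}\label{comparison}
If $F,G\in\F$ and $F\leq G$, then $m[F]\leq m[G]$.
\end{lemma}
{\bf Proof.}
We fix $n$, $\ell$, and $r$. By (\ref{layers}) it suffices to show that
$\tr(\mathbf 1_{]0,r[}P_{n\ell})$ does not decrease when $F$ is replaced
by $G$.

\smallskip\noindent
{\em Step 1: Fermions on the half line.} Let
\[
\Omega:=\{x\in\R^n\mid0<x_1<\cdots<x_n\},\qquad
W_F(x):=\sum_{j=1}^n\left(\frac{\ell(\ell+1)}{x_j^2}+U_F(x_j)\right),
\]
and let $\mathbb H_F=-\Delta+W_F$ be the operator on $L^2(\Omega)$ with form
domain $H^1_0(\Omega)$. Antisymmetric extension to $]0,\infty[^n$ identifies
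$\mathbb H_F$ with the sum of $n$ copies of $K_\ell+U_F$, acting on the
antisymmetric tensor product $\bigwedge^n\mathfrak h$. Therefore the bottom
of its spectrum is the simple eigenvalue $E_{1\ell}+\cdots+E_{n\ell}$, with
normalized eigenfunction $\Psi_F(x)=\det(u_{i\ell}(x_j))_{i,j\leq n}$. Since
$|\Psi_F|$ also minimizes the quadratic form, $\Psi_F$ does not change sign on
$\Omega$. With $N(x):=\#\{j\mid x_j<r\}$ we have
\[
\tr(\mathbf 1_{]0,r[}P_{n\ell})=\int_\Omega N\,\Psi_F^2\,dx .
\]
The function $\varphi(x):=\mathbf 1_\Omega(x)e^{-|x|^2}$ is not orthogonal to
$\Psi_F$, so the spectral theorem yields
\begin{equation}\label{longtime}
\tr(\mathbf 1_{]0,r[}P_{n\ell})=\lim_{t\to\infty}
\frac{\int_\Omega N\,(e^{-t\mathbb H_F}\varphi)^2dx}
{\int_\Omega(e^{-t\mathbb H_F}\varphi)^2dx}.
\end{equation}

\smallskip\noindent
{\em Step 2: Discretization of time.}
We use Kato's version \cite{Ka} of the Trotter product formula. It states
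that for two closed forms which are bounded from below, but need not be
densely defined, $(e^{-tA/k}e^{-tB/k})^k$ converges strongly to the semigroup
of the form sum. Here each semigroup is extended by zero on the orthogonal
complement of its form domain. On $L^2(\R^n)$ we take $B=-\Delta$, and we let
$A$ be multiplication by $W_F$ on the functions which vanish outside $\Omega$.
As $\Omega$ is a Lipschitz domain and by Hardy's inequality, the intersection
of the two form domains is $H^1_0(\Omega)$. Hence
\[
e^{-t\mathbb H_F}\varphi=\lim_{k\to\infty}(w_F\,e^{\tau\Delta})^k\varphi
\ \mbox{ in }L^2,\qquad\tau:=t/k,\quad w_F:=\mathbf 1_\Omega\,e^{-\tau W_F}.
\]
If $e^{-t\mathbb H_F}\varphi$ is replaced by this approximation, the quotient
in (\ref{longtime}) becomes the expectation $\langle N(x^0)\rangle_F$ with
respect to the probability density on
$(\R^n)^{2k+1}\ni X=(x^{-k},\ldots,x^k)$ which is proportional to
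\[
p_F(X):=\varphi(x^{-k})\,\varphi(x^k)\,w_F(x^0)^2\prod_{0<|i|<k}w_F(x^i)
\prod_{i=-k}^{k-1}\exp\left(-\frac{|x^{i+1}-x^i|^2}{4\tau}\right).
\]
It remains to show that $\langle N(x^0)\rangle_F\leq\langle N(x^0)\rangle_G$.

\smallskip\noindent
{\em Step 3: The FKG inequality.}
Let $\vee$ and $\wedge$ denote the componentwise maximum and minimum. The FKG
inequality \cite{FKG}, in the form given in \cite{KR}, says the following. If a
probability density $p\geq0$ on a Euclidean space satisfies
\begin{equation}\label{lattice}
p(X\vee Y)\,p(X\wedge Y)\geq p(X)\,p(Y)\quad\mbox{for all }X,Y,
\end{equation}
then any two bounded measurable functions which are non-increasing in each
coordinate have non-negative covariance.

Now $p_F$ is a product of three types of factors: non-negative functions of a
single coordinate, the functions $\exp(x^i_jx^{i+1}_j/2\tau)$, and the
functions $\mathbf 1_\Omega(x^i)$. Each of them satisfies (\ref{lattice}), the
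last one because $\Omega$ is closed under $\vee$ and $\wedge$. Hence so does
$p_F$. The function $V:=U_G-U_F$ is bounded, and $V'=G-F\geq0$; we extend it
by the constant $V(0)$ to the negative axis. Then $p_G=q\,p_F$, where
\[
q(X):=\exp\Biggl(-\tau\sum_{j=1}^n
\Bigl(2V(x_j^0)+\sum_{0<|i|<k}V(x_j^i)\Bigr)\Biggr)
\]
is positive, bounded, and non-increasing in each coordinate. The function
$N(x^0)$ is bounded and non-increasing as well, and we conclude that
\[
\langle N(x^0)\rangle_G=\frac{\langle N(x^0)\,q\rangle_F}{\langle q\rangle_F}
\geq\langle N(x^0)\rangle_F .
\]
Letting first $k\to\infty$ and then $t\to\infty$ proves the lemma.
\prfe

The second lemma takes the place of the identity (\ref{virialbracket}).

\begin{lemma}\label{dilations}
For $s>0$ let
\[
F^s(r):=s^3F_0(sr)=\frac{s\,m_0(sr)}{r^2}.
\]
Then $F^s\in\F$, the map $s\mapsto F^s(r)$ is continuous and increasing, and
\[
m[F^s](r)=m_0(sr),\qquad\E(F^s)=s^2\E(F_0).
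\]
Moreover,
\begin{equation}\label{virial0}
T(\gamma^0)=-\H(\gamma^0)=\frac12\int_0^M\frac{y}{R_0(y)}\,dy .
\end{equation}
\end{lemma}
{\bf Proof.}
The first two assertions hold because $m_0$ is continuous and increasing and
$F_0\in\F$. Since $U_{F^s}(r)=s^2U_{F_0}(sr)$, the eigenfunctions and
eigenvalues for $F^s$ are $s^{1/2}u_{n\ell}(sr)$ and $s^2E_{n\ell}$, where
$u_{n\ell}$ and $E_{n\ell}$ belong to $F_0$. This gives the formulas for
$m[F^s]$ and $\E(F^s)$. Finally, we sum (\ref{virial}) over the occupied
levels and obtain
\[
2T(\gamma^0)=\int_0^\infty\frac{m_0(r)}{r}\,m_0'(r)\,dr
=\int_0^M\frac{y}{R_0(y)}\,dy .
\]
In view of (\ref{epot}) this is (\ref{virial0}).
\prfe

\noindent
{\bf Proof of Theorem~\ref{th:coercivity}.}
We write $m=m_\gamma$ and $R=R_\gamma$. For $G\in\F$ let
\[
B(G):=\E(G)+\int_0^\infty G\,m\,dr .
\]
By (\ref{bath1}), every trial field gives a lower bound on the kinetic energy:
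\begin{equation}\label{trial}
T(\gamma)\geq B(G).
\end{equation}

\smallskip\noindent
{\em Step 1: A chain of trial fields.}
We pass through the dilated fields from weak to strong, but we raise the force
only at those radii where $\gamma$ encloses more mass than the dilated steady
state. Given $0<s_0<s_1<\cdots<s_J$, let $G_0:=F^{s_0}$, and for
$1\leq j\leq J$,
\[
A_j:=\{r>0\mid m(r)>m_0(s_jr)\},\qquad
G_j:=G_{j-1}+\left(F^{s_j}-F^{s_{j-1}}\right)\mathbf 1_{A_j}.
\]
Lemma~\ref{dilations} implies that $F^{s_0}\leq G_{j-1}\leq G_j\leq F^{s_j}$.
In particular $G_j\in\F$, and by Lemma~\ref{comparison},
\begin{equation}\label{barrier}
m[G_j](r)\leq m[F^{s_j}](r)=m_0(s_jr).
\end{equation}
We apply (\ref{bath1}) to the field $G_{j-1}$ and the state $\gamma[G_j]$ and
use (\ref{edef}):
\[
\E(G_{j-1})\leq T(\gamma[G_j])-\int_0^\infty G_{j-1}\,m[G_j]\,dr
=\E(G_j)+\int_0^\infty(G_j-G_{j-1})\,m[G_j]\,dr .
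\]
With (\ref{barrier}) and the definition of $A_j$ it follows that
\begin{align*}
B(G_j)-B(G_{j-1})
&\geq\int_0^\infty(G_j-G_{j-1})\,(m-m[G_j])\,dr\\
&\geq\int_0^\infty\left(F^{s_j}-F^{s_{j-1}}\right)(r)\,
\bigl(m(r)-m_0(s_jr)\bigr)_+\,dr .
\end{align*}
We sum over $j$. Since $B(G_0)\geq\E(F^{s_0})=s_0^2\,\E(F_0)$, the estimate
(\ref{trial}) for $G=G_J$ becomes
\begin{equation}\label{chain}
T(\gamma)\geq s_0^2\,\E(F_0)+\sum_{j=1}^J\int_0^\infty
\left(F^{s_j}-F^{s_{j-1}}\right)(r)\,\bigl(m(r)-m_0(s_jr)\bigr)_+\,dr .
\end{equation}

\smallskip\noindent
{\em Step 2: The kinetic energy.}
The number $(m(r)-m_0(s_jr))_+$ is the measure of the set of those
$y\in\,]0,M[$ for which $r>R(y)$ and $s_j<R_0(y)/r$. If we insert this into
(\ref{chain}), the sum over $j$ telescopes, and
\[
T(\gamma)\geq s_0^2\,\E(F_0)+\int_0^M\int_{R(y)}^\infty
\left(F^{s_*}(r)-F^{s_0}(r)\right)dr\,dy .
\]
Here $s_*=s_*(r,y)$ is the largest $s_j$ below $R_0(y)/r$, and $s_*=s_0$ if
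there is none. We choose $s_j=(j+1)/k$ and $J=k^2$, and let $k\to\infty$.
Then $s_0\to0$ and $s_*\to R_0(y)/r$ for each $(r,y)$. Because
$m_0(R_0(y))=y$, the non-negative integrand converges to $y\,R_0(y)/r^3$.
By Fatou's lemma,
\begin{equation}\label{kinetic}
T(\gamma)\geq\frac12\int_0^M\frac{y\,R_0(y)}{R(y)^2}\,dy .
\end{equation}

\smallskip\noindent
{\em Step 3: Completing the square.}
From (\ref{kinetic}), (\ref{epot}), and (\ref{virial0}) we obtain
\[
\H(\gamma)-\H(\gamma^0)\geq\int_0^M y
\left(\frac{R_0(y)}{2R(y)^2}-\frac1{R(y)}+\frac1{2R_0(y)}\right)dy ,
\]
which is (\ref{coerc}).
\prfe

\noindent
{\bf Remark.}
(a) The constant in (\ref{coerc}) is optimal. For $\gamma=\gamma[F^s]$ we have
$R_\gamma=R_0/s$, and both sides equal $(s-1)^2\,T(\gamma^0)$.

(b) Since
\[
\frac{R_0}2\left(\frac1R-\frac1{R_0}\right)^2=\int_R^{R_0}\frac{R_0-r}{r^3}\,dr,
\]
we can integrate over the region between the graphs of $m_0$ and $m_\gamma$ in
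the other order. This puts (\ref{coerc}) into the form
\begin{equation}\label{euler}
\H(\gamma)-\H(\gamma^0)\geq\int_0^\infty\int_{m_0(r)}^{m_\gamma(r)}
y\left(\frac{R_0(y)}r-1\right)dy\,\frac{dr}{r^2};
\end{equation}
the inner, oriented integral is non-negative.

(c) Let $h_\ell$ be self-adjoint operators of finite rank with range in
$H^1_0$, only finitely many of them non-zero. Then
$\gamma^\epsilon_\ell=e^{i\epsilon h_\ell}\gamma^0_\ell e^{-i\epsilon h_\ell}$
is an analytic curve of dynamically accessible states. Its tangent
$\delta\gamma=i[h,\gamma^0]$ is the analogue of a linearly dynamically
accessible perturbation in \cite{HR}. Let $\delta m$ be the mass function of
$\delta\gamma$. If we divide (\ref{euler}) by $\epsilon^2$ and use Fatou's
lemma, we find that
\[
\frac{d^2}{d\epsilon^2}\H(\gamma^\epsilon)\Big|_{\epsilon=0}
\geq\int_0^\infty\frac{m_0}{r^3\,m_0'}\,(\delta m)^2\,dr .
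\]
For the Vlasov-Poisson system exactly this inequality results from Antonov's
bound \cite[Lemma~1.1]{GuRe} and the Cauchy-Schwarz inequality.

\smallskip

For stars with finitely many occupied levels the energy controls the distance
to the steady state quadratically, however large this distance is.

\begin{cor}\label{cor:quadratic}
Assume that only finitely many $\nu_{n\ell}$ are non-zero. Then
\[
\kappa:=\sup_{r>0}\frac{r\,m_0'(r)}{m_0(r)}\quad\mbox{and}\quad
\Lambda:=\max_{n,\ell}\frac{\nu_{n\ell}-\nu_{n+1,\ell}}
{E_{n+1,\ell}-E_{n\ell}}
\]
are finite, where the eigenvalues belong to $F_0$, and for all $\gamma\in\Sn$,
\begin{align*}
\|m_\gamma-m_0\|_*^2&\leq6\kappa\left(\H(\gamma)-\H(\gamma^0)\right),\\
\sum_\ell\|\gamma_\ell-\gamma^0_\ell\|_2^2
&\leq2\Lambda\,(1+3\kappa)\left(\H(\gamma)-\H(\gamma^0)\right).
\end{align*}
\end{cor}
{\bf Proof.}
Clearly $\Lambda<\infty$. The eigenfunctions decay exponentially, and
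$u_{n\ell}(r)/r^{\ell+1}$ has a finite, non-zero limit at $r=0$. Hence the
continuous function $rm_0'/m_0$ tends to $0$ at infinity and to $2\ell_0+3$ at
the origin, where $\ell_0$ is the least occupied angular momentum. Thus
$3\leq\kappa<\infty$, and $\ln m_0$ is a Lipschitz function of $\ln r$ with
constant $\kappa$.

We fix $r$ and write $a=m_0(r)$ and $b=m_\gamma(r)$. If $y>a$, then
\[
\frac{R_0(y)}r-1\geq\left(\frac ya\right)^{1/\kappa}-1
\geq\frac1\kappa\ln\frac ya\geq\frac{y-a}{\kappa y},
\]
and if $y<a$, then by concavity,
\[
1-\frac{R_0(y)}r\geq1-\left(\frac ya\right)^{1/\kappa}\geq\frac{a-y}{\kappa a}.
\]
So for $b\geq a$ the inner integral in (\ref{euler}) is at least
$(b-a)^2/(2\kappa)$, and for $b<a$ it is at least
\[
\frac1{\kappa a}\int_b^ay\,(a-y)\,dy=\frac{(a-b)^2(a+2b)}{6\kappa a}
\geq\frac{(a-b)^2}{6\kappa}.
\]
This proves the first estimate. By (\ref{expand}) it implies that
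$d(\gamma)\leq(1+3\kappa)(\H(\gamma)-\H(\gamma^0))$, while by
Lemma~\ref{bathtub},
$\sum_\ell\|\gamma_\ell-\gamma^0_\ell\|_2^2\leq2\Lambda\,d(\gamma)$.
\prfe

\section{Existence and uniqueness of the steady states}\label{sect_ss}

Theorem~\ref{th:coercivity} applies to every steady state with the given
occupation numbers, no matter how it was obtained. This is what makes
uniqueness immediate. Existence is a matter of compactness.

\begin{theorem}\label{th:unique}
Let $\nu$ satisfy (\ref{mono}) and $0<\sum\nu_{n\ell}<\infty$. Then there
exists exactly one steady state $\gamma^0$ with occupation numbers $\nu$. It is
the only minimizer of $\H$ on $\Sn$, and every sequence $(\gamma^k)$ in $\Sn$
with $\H(\gamma^k)\to\H(\gamma^0)$ satisfies $\|\gamma^k-\gamma^0\|\to0$.
\end{theorem}
{\bf Proof.}
{\em Step 1: Uniqueness.}
Two steady states with occupation numbers $\nu$ both lie in $\Sn$. We apply
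(\ref{coerc}) twice, exchanging their roles. It follows that they have the same
energy and the same function $R_0$. So they have the same force $F_0$, and both
are equal to $\gamma[F_0]$.

\smallskip\noindent
{\em Step 2: Existence.}
Let $I:=\inf_{\Sn}\H$. By (\ref{lower}), $I>-\infty$. The set $\Sn$ is invariant
under dilations, which multiply the kinetic energy by $s^2$ and the potential
energy by $s$. Taking $s$ small we see that $I<0$.

Let $(\gamma^k)$ be a minimizing sequence, with mass functions $m_k$. By
(\ref{lower}) and (\ref{hardy}), $m_k(r)\leq\min\{M,Cr^2\}$ with $C$ independent
of $k$. By Helly's selection theorem a subsequence converges pointwise to a
non-decreasing function $m$, and $\|m_k-m\|_*\to0$ by dominated convergence.
Since $I<0$, $m$ does not vanish identically, and hence $F:=m/r^2\in\F$. From
(\ref{square}) and (\ref{bath1}) we get
\[
\H(\gamma^k)+\frac12\|m_k-m\|_*^2\geq\E(F)+\frac12\|m\|_*^2 .
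\]
We pass to the limit and then apply (\ref{square}) and (\ref{edef}) to the
state $\gamma[F]\in\Sn$:
\[
I\geq\E(F)+\frac12\|m\|_*^2=\H(\gamma[F])+\frac12\|m[F]-m\|_*^2
\geq I+\frac12\|m[F]-m\|_*^2 .
\]
Therefore $m=m[F]$ a.e. This means that $\gamma^0:=\gamma[F]$ is a steady state,
and $\H(\gamma^0)=I$.

\smallskip\noindent
{\em Step 3: Convergence of minimizing sequences.}
Step~2 applies to every subsequence of $(\gamma^k)$, and by Step~1 the limit is
always the same. Hence $\|m_k-m_0\|_*\to0$ along the whole sequence. Now
(\ref{expand}) shows that $d(\gamma^k)\to0$, and (\ref{ddef}) that
$T(\gamma^k)\to T(\gamma^0)$. By (\ref{bath1}) with $F=F_0$, each of the numbers
$\delta_{n\ell}$ associated with $\gamma^k$ tends to zero. They are bounded by
$M$, so (\ref{bath2}) and dominated convergence imply that
$\|\gamma^k_\ell-\gamma^0_\ell\|_2\to0$ for every $\ell$.

Consider the non-negative operators
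\[
D^k:=\bigoplus_\ell(1+K_\ell)^{1/2}\gamma^k_\ell(1+K_\ell)^{1/2},
\]
and let $D^0$ be defined in the same way from $\gamma^0$. The $D^k$ are bounded
in the trace norm, and their matrix elements converge on a dense set, so
$D^k\to D^0$ in the weak operator topology. Moreover,
\[
\limsup_{k\to\infty}\tr D^k\leq M+T(\gamma^0)=\tr D^0,
\]
and by Fatou's lemma $\tr D^k\to\tr D^0$. For non-negative trace class operators,
weak convergence together with convergence of the traces implies convergence in
the trace norm \cite[Ch.~2]{Si}. Thus $\|\gamma^k-\gamma^0\|\to0$. Applied to a
constant sequence this also shows that there is no other minimizer.
\prfe

\section{Non-linear stability}\label{sect_stab}

The energy is conserved and $\Sn$ is invariant under the flow. For data in $\Sn$
the estimates of Theorem~\ref{th:coercivity} and Corollary~\ref{cor:quadratic}
therefore hold along the solution for all times, with $\H(\mathring\gamma)$ in
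place of $\H(\gamma)$. Our main result removes the restriction to $\Sn$. The
perturbation may change the occupation numbers, and it may put mass into levels
and angular momentum sectors which are empty in the steady state.

\begin{theorem}\label{th:main}
Let $\nu$ satisfy (\ref{mono}) and $0<\sum\nu_{n\ell}<\infty$, and let
$\gamma^0$ be the steady state with these occupation numbers. For a state
$\mathring\gamma$ let $\gamma(t)$ denote the solution with
$\gamma(0)=\mathring\gamma$.
\begin{itemize}
\item[(a)] For every $\epsilon>0$ there exists $\delta>0$ such that
\[
\|\mathring\gamma-\gamma^0\|\leq\delta\quad\mbox{implies}\quad
\sup_{t\in\R}\|\gamma(t)-\gamma^0\|\leq\epsilon .
\]
\item[(b)] If only finitely many $\nu_{n\ell}$ are non-zero, then there exists
$C>0$ such that for $\|\mathring\gamma-\gamma^0\|\leq1$ and all $t\in\R$,
\[
\sum_\ell\|\gamma_\ell(t)-\gamma^0_\ell\|_2^2
+\int|\nabla U_{\gamma(t)}-\nabla U_{\gamma^0}|^2dx
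\leq C\,\|\mathring\gamma-\gamma^0\| .
\]
\end{itemize}
\end{theorem}
{\bf Proof.}
Let $\|\mathring\gamma-\gamma^0\|\leq\delta\leq1$, fix $t$, and write
$\gamma=\gamma(t)$. Constants $C$ depend only on $\gamma^0$. By conservation of
mass and energy and by (\ref{lower}),
\[
\H(\gamma)\leq\H(\gamma^0)+C\delta,\qquad\|\gamma\|\leq C .
\]
The eigenvalues $\lambda_{n\ell}:=\lambda_{n\ell}(\gamma)$ are those of
$\mathring\gamma$. The $\ell^1$ distance between the ordered eigenvalues of two
non-negative trace class operators is at most the trace norm of their difference
\cite[Ch.~1]{Si}. Hence
\[
\sum_{n,\ell}|\lambda_{n\ell}-\nu_{n\ell}|\leq\delta .
\]
We write $\gamma_\ell=\sum_n\lambda_{n\ell}\proj{v_{n\ell}}$ with orthonormal
eigenfunctions $v_{n\ell}$ and split $\gamma=\alpha+\beta$, where
\[
\alpha_\ell:=\sum_n\min\{\lambda_{n\ell},\nu_{n\ell}\}\proj{v_{n\ell}},\qquad
\beta_\ell:=\sum_n(\lambda_{n\ell}-\nu_{n\ell})_+\proj{v_{n\ell}}.
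\]
Both are states, $\alpha\in\Sn$, and $M(\beta)\leq\delta$. By (\ref{hardy}),
\[
\frac12\|m_\gamma\|_*^2-\frac12\|m_\alpha\|_*^2
=\frac12\int_0^\infty\frac{m_\beta\,(m_\gamma+m_\alpha)}{r^2}\,dr
\leq M(\beta)\int_0^\infty\frac{m_\gamma}{r^2}\,dr\leq C\delta ,
\]
and therefore
\[
\left(\H(\alpha)-\H(\gamma^0)\right)+T(\beta)\leq C\delta .
\]
By Theorem~\ref{th:coercivity} the term in parentheses is non-negative, so that
\begin{equation}\label{final}
\H(\alpha)-\H(\gamma^0)\leq C\delta,\qquad\|\beta\|\leq C\delta .
\end{equation}
These bounds do not depend on $t$. By the last assertion of
Theorem~\ref{th:unique} the first one forces $\|\alpha-\gamma^0\|\leq\epsilon/2$
once $\delta$ is small enough, and (a) follows. For (b) we take
$\delta=\|\mathring\gamma-\gamma^0\|$, apply Corollary~\ref{cor:quadratic} to
$\alpha$, and note that by (\ref{final}) and (\ref{hardy}),
$\sum_\ell\|\beta_\ell\|_2^2+\|m_\beta\|_*^2\leq C\delta^2$.
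\prfe

\noindent
{\bf Remark.} The following steady states satisfy (\ref{mono}). Each of them is
thus determined by its occupation numbers and is stable in the above sense.
\begin{itemize}
\item[(i)] The two-state boson stars of \cite{UB} with
$\nu_{10}\geq\nu_{20}>0$, and more generally the stars with $\ell=0$ and
$\nu_{10}\geq\nu_{20}\geq\cdots$. By Proposition~\ref{necessary} the bound
$\nu_{20}\leq\nu_{10}$ is the exact threshold for the two-state star to be a
local energy minimizer among the accessible states.
\item[(ii)] All nodeless multi-$\ell$-boson stars, with arbitrary masses
$\nu_{1\ell}$.
\item[(iii)] Fermion stars with closed shells, where $\nu_{n\ell}$ is a fixed
multiple of $2\ell+1$ for $n\leq n_\ell$ and vanishes otherwise.
\item[(iv)] Every steady state of finite mass with
$\nu_{n\ell}=(2\ell+1)\,\phi(E_{n\ell},\ell)$, where $\phi$ is non-increasing in
its first argument. This is the quantum form of the stability criterion of
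\cite{Ant,DFB}.
\end{itemize}

\end{document}
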